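# A short proof of global regularity for compressible flow with a large potential force and slip boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Huang and Shi proved that the barotropic Navier–Stokes equations in a three-dimensional bounded domain, with slip boundary conditions and a large potential force, have global strong solutions for data of small energy, vacuum allowed. We give a simpler proof. Its core consists of the energy identity, two differential inequalities and one interpolation. It has a single bootstrap assumption and no boundary integrals. It also removes the hypothesis that the equilibrium density is positive. Only classical linear theory is quoted.

## 1. Results

Let $\Omega\subset\mathbb R^3$ be a bounded, smooth, simply connected domain with outer normal $n$. Let $\mu,a>0$, $2\mu+3\lambda\ge0$, $\gamma>1$, $3<q<6$ and $\psi\in H^2(\Omega)$. Put
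$$\nu=2\mu+\lambda,\qquad L=\nu\nabla\operatorname{div}-\mu\operatorname{curl}\operatorname{curl},\qquad P=a\rho^\gamma,\qquad f=\nabla\psi,$$
and write $\dot h=D_th=h_t+u\cdot\nabla h$. We study
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u-Lu+\nabla P=\rho f,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\tag{1}$$
$$u\cdot n=0,\qquad \operatorname{curl}u\times n=0\quad\text{on }\partial\Omega.\tag{2}$$
We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $L^pW$ for $L^p(0,T;W)$. Let $\mathcal H=\{v\in H^1:v\cdot n=0\text{ on }\partial\Omega\}$.

The equilibrium density is
$$\rho_s=\Big(\tfrac{\gamma-1}{a\gamma}(\psi+\kappa)_+\Big)^{1/(\gamma-1)},$$
where $\kappa$ is fixed by $\int\rho_s=\int\rho_0>0$. Its pressure $P_s=P(\rho_s)$ satisfies $\nabla P_s=\rho_sf$. The energy is
$$E=\int\Big(\tfrac12\rho|u|^2+G+\rho(\psi+\kappa)_-\Big),\qquad G=\frac{P-P_s-P'(\rho_s)(\rho-\rho_s)}{\gamma-1},$$
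and $C_0$ is its initial value. In [1] it is assumed that
$$\int\Big(\tfrac{\gamma-1}{a\gamma}(\psi-\inf\psi)\Big)^{1/(\gamma-1)}<\int\rho_0.\tag{3}$$
This says that $\underline\rho:=\min\rho_s>0$. In that case $(\psi+\kappa)_-=0$ and $C_0$ is the initial energy of [1].

As in [1], a *strong solution* on $[0,T]$ satisfies (1)–(2), $\rho\ge0$, and, for every $\tau\in(0,T)$,
$$\begin{gathered}\rho,P\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty L^2,\quad \rho u\in C([0,T];L^2),\quad u\in L^\infty H^1\cap L^2H^2,\\ \sqrt\rho\,u_t\in L^2L^2,\qquad \sqrt\rho\,u_t,\ \nabla^2u\in L^\infty(\tau,T;L^2),\qquad u_t\in L^2(\tau,T;H^1).\end{gathered}$$

**Theorem 1.** *Given $M,\hat\rho>0$, there is $\varepsilon>0$, depending only on $\mu,\lambda,a,\gamma,\Omega,\|f\|_{H^1},\hat\rho,M$, with the following property. Suppose that $\rho_0\in W^{1,q}$, $u_0\in\mathcal H$,*
$$0\le\rho_0\le\hat\rho,\qquad \rho_s+1\le\hat\rho,\qquad \|u_0\|_{H^1}\le M,\tag{4}$$
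*and $C_0\le\varepsilon$. Then (1)–(2) has a unique global strong solution, and $0\le\rho\le\frac32\hat\rho$.*

This is the main theorem of [1] (Theorem 1.1 there), without hypothesis (3). Its proof occupies Sections 2–4. Section 5 recovers the other two theorems of [1].

**Theorem 2.** *Let $(\rho,u)$ be the solution of Theorem 1.*

*(a) Assume (3), and let $\varepsilon$ also depend on $\underline\rho$. For $1\le p<\infty$ and $t\ge1$,*
$$\|\rho-\rho_s\|_p+\|u\|_{W^{1,6}}+\|\sqrt\rho\,\dot u\|_2\le Ce^{-ct}.$$
*If $\rho_0$ vanishes somewhere, then $\|\nabla\rho(t)\|_p\ge ce^{ct}$ for $p>3$ and $t\ge0$. Here $c,C>0$ depend only on $p$ and the parameters that determine $\varepsilon$.*

*(b) Suppose that $\psi\in H^3$, that $\rho_0,P(\rho_0)\in W^{2,q}$, and that $u_0$ solves $-Lu_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,g_0$ with boundary conditions (2), where $g_0\in L^2$. Then the solution is classical, $\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2)$, and for $0<\tau<T$,*
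$$\begin{gathered}\rho,P\in C([0,T];W^{2,q}),\qquad u\in C([0,T];H^2)\cap L^\infty(\tau,T;W^{3,q}),\\ u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).\end{gathered}$$

The ranges $t\ge1$ and $p>3$ in (a) are implicit in [1] and explicit in [2]. The constants in [1] also depend on $\underline\rho$, which is treated there as a fixed parameter.

### Previous work

The small-energy theory is due to Hoff [3] for weak solutions and to Huang, Li and Xin [4] for classical solutions with vacuum. Li, Zhang and Zhao [5] treated large forces in $\mathbb R^3$. Cai and Li [2] treated (2) without a force.

The proof in [1] shows that Hoff's time-weighted derivative functionals stay *small* on the whole time axis. It uses three simultaneous bootstrap assumptions, estimates of boundary integrals such as $\int_{\partial\Omega}F_t\,\dot u\cdot n$ for the effective flux $F$, and a bound for $\int_0^\infty\|\rho-\rho_s\|_2^2\,dt$. The last bound needs the Bogovskii operator, a cancellation between pressure and force, and (3). The recent three-dimensional proofs [6, 7], which have no force, still use the boundary integrals and the Bogovskii operator.

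### What is new

1. **The derivative estimates need no smallness and no information about $\rho-\rho_s$ beyond the energy identity.** We only show that the derivative norms are bounded on unit time intervals. The force is then an ordinary source term, and neither the Bogovskii estimate nor the cancellation is needed for Theorem 1. One interpolation with the energy makes the effective flux small. This is why (3) can be dropped.

2. **No boundary integral arises.** We differentiate the weak formulation and transport the test function by a derivative $\mathcal D$ that preserves tangency. Both of Hoff's estimates then follow from one pointwise commutation rule.

Several ingredients are borrowed. A tangent correction of $\dot u$ appears in [2], and Fan, Jiang, Li and Lü [8] test the differentiated two-dimensional equation with our field $\mathcal Du$. Yu and Zhao [9] argue piecewise in time in a cuboid. The velocity splitting is as in [10], and the argument along trajectories is Zlotnik's [11]. Sections 4 and 5 adapt standard arguments from [1, 4, 12, 13].

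## 2. Linear facts

Set
$$B(v,\phi)=\int(\nu\operatorname{div}v\operatorname{div}\phi+\mu\operatorname{curl}v\cdot\operatorname{curl}\phi).$$
If $v\in H^2$ satisfies (2) and $\phi\in\mathcal H$, then $-\int Lv\cdot\phi=B(v,\phi)$. We write $\approx$ for two-sided bounds up to constants.

**(F1) Coercivity [14].** $B(v,v)\approx\|v\|_{H^1}^2$ on $\mathcal H$.

**(F2) Lamé system [15].** Let $k\ge0$ and $2\le p<\infty$. If $v\in\mathcal H$, $h\in W^{k,p}$ and $B(v,\phi)=\int h\cdot\phi$ for all $\phi\in\mathcal H$, then $v$ satisfies (2) and $\|v\|_{W^{k+2,p}}\le C\|h\|_{W^{k,p}}$. In particular, the eigenfunctions of $B$, whose span is dense in $\mathcal H$, are smooth and satisfy (2).

**(F3) Neumann problem [15, 16].** Let $\langle h\rangle$ be the mean of $h$. Define $\mathcal Nh=\nabla\Phi$, where $\Delta\Phi=h-\langle h\rangle$ and $\partial_n\Phi=0$. Then $\|\mathcal Nh\|_{W^{k+1,p}}\le C\|h\|_{W^{k,p}}$, and the Green function satisfies $|\nabla_x^2\Gamma(x,y)|\le C|x-y|^{-3}$.

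Since $\mathcal N$ annihilates constants, Morrey's inequality gives, for $0<\delta\le1$,
$$|\nabla\mathcal Nh(x)|\le C\int\frac{|h(y)-h(x)|}{|x-y|^3}\,dy\le C\delta^{1-3/q}\|\nabla h\|_q+C(1+|\log\delta|)\|h\|_\infty.$$
Choosing $\delta^{1-3/q}=(e+\|\nabla h\|_q)^{-1}$ yields the familiar inequality (compare [2, Lemma 2.7])
$$\|\nabla\mathcal Nh\|_\infty\le C(1+\|h\|_\infty)\log(e+\|\nabla h\|_q).\tag{5}$$

**(F4) Transport.** Let $v\in L^1W^{2,q}$ be tangent to $\partial\Omega$. Its flow $\xi$ and the inverse flow lie in $C([0,T];W^{2,q})$. Composition with them is bounded and strongly continuous in $t$ on $W^{k,p}$, for $0\le k\le2$ and $2\le p\le q$ (see [17]). For $\rho_0\in W^{1,q}$, the continuity equation with velocity $v$ has a unique solution in $C([0,T];W^{1,q})$, namely
$$\rho\circ\xi=\rho_0/J,\qquad J=\exp\int_0^t(\operatorname{div}v)\circ\xi\,ds.$$
It satisfies
$$\tfrac d{dt}\|\nabla\rho\|_q\le C\|\nabla v\|_\infty\|\nabla\rho\|_q+\|\rho\|_\infty\|\nabla\operatorname{div}v\|_q.\tag{6}$$

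## 3. The density bound

Call a strong solution *regular* if $\rho>0$ on $\overline\Omega\times[0,T]$, $u\in L^\infty H^2\cap L^2W^{2,q}$ and $u_t\in L^2\mathcal H$.

**Proposition 3.** *There is $\varepsilon_1\in(0,1]$, depending only on the parameters in Theorem 1, such that every regular solution with (4), $C_0\le\varepsilon_1$ and $\rho\le2\hat\rho$ satisfies $\rho\le\frac32\hat\rho$.*

In the proof, all constants depend only on those parameters. We let $\sigma=\min(1,t)$, and $I$ denotes any subinterval of $[0,T]$ of length at most $1$. We use
$$\tfrac d{dt}\int h=\int(\dot h+h\operatorname{div}u),\qquad \tfrac d{dt}\int\rho h=\int\rho\dot h,\qquad \dot P=-\gamma P\operatorname{div}u.$$

### Set-up

Put
$$F=\nu\operatorname{div}u-P,\qquad \omega=\operatorname{curl}u,\qquad S[\phi]=F\operatorname{div}\phi+\mu\,\omega\cdot\operatorname{curl}\phi.$$
The momentum equation and (2) give
$$\int S[\phi]=\int\rho(f-\dot u)\cdot\phi\qquad(\phi\in\mathcal H).\tag{7}$$
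The field $w=u-\nu^{-1}\mathcal NP$ lies in $\mathcal H$. It satisfies $B(w,\phi)=\int S[\phi]$ and $F=\nu\operatorname{div}w-\langle P\rangle$. So (F2) and (F3) give, for $2\le p\le6$,
$$\|w\|_{W^{2,p}}+\|F\|_{W^{1,p}}\le C(1+\|\rho\dot u\|_p),\qquad \|u\|_{W^{1,6}}\le C(1+\|\rho\dot u\|_2).\tag{8}$$

Extend $n$ smoothly to $\overline\Omega$ and define
$$\mathcal D\phi=\dot\phi+b(u,\phi),\qquad b(u,\phi)=\big(\phi\cdot(u\cdot\nabla)n\big)\,n.$$
On $\partial\Omega$ we have $\mathcal D\phi\cdot n=D_t(\phi\cdot n)$, and $D_t$ differentiates along the boundary. Hence *$\mathcal D\phi$ is tangent whenever $\phi$ is*. In particular,
$$V:=\mathcal Du\in L^2\mathcal H.$$
With $g=f+b(u,u)$, we have $f-\dot u=g-V$ in (7).

Let $U=1+|u|+|\nabla u|$, so that $|F|+|\omega|\le CU$. The product rule gives the commutation rule
$$D_t\nabla\phi=\nabla\mathcal D\phi+O\big(U(|\phi|+|\nabla\phi|)\big).\tag{9}$$
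Taking $\phi=u$, we get
$$\dot F=\nu\operatorname{div}V+O(U^2),\qquad \dot\omega=\operatorname{curl}V+O(U^2).\tag{10}$$
We estimate the two quantities
$$X=1+\int(\nu^{-1}F^2+\mu|\omega|^2),\qquad Y=1+\int\rho|V|^2.$$
By (F1), the bound on $P$, and (8),
$$X\approx1+B(u,u)\approx\|U\|_2^2,\qquad \|g\|_2\le CX,\qquad \|U\|_6\le C(Y^{1/2}+X).\tag{11}$$

### Step 1: energy

We can write $E=\int\big(\frac12\rho|u|^2+\frac P{\gamma-1}-\rho(\psi+\kappa)+P_s\big)$. So (7) with $\phi=u$ gives $E'+B(u,u)=0$. By homogeneity and Taylor's formula,
$$G\approx(\rho+\rho_s)^{\gamma-2}(\rho-\rho_s)^2,\qquad |P-P_s|\approx(\rho+\rho_s)^{\gamma-1}|\rho-\rho_s|.$$
Hence $|P-P_s|^2\le CG$, and
$$\sup_t\|P-P_s\|_2^2+\int_0^TB(u,u)\,dt\le CC_0.\tag{12}$$

### Step 2: the bound for $X$

By (10), and then (7) with $\phi=V$,
$$X'=2\int S[V]+\int O(U^3)=2\int\rho(g-V)\cdot V+\int O(U^3).$$
Since $\int U^3\le\|U\|_2^{3/2}\|U\|_6^{3/2}$, (11) gives
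$$X'+2Y\le CXY^{1/2}+CX^{3/4}(Y^{3/4}+X^{3/2}).$$
By Young's inequality,
$$X'+Y\le CX^3.\tag{13}$$

Fix a constant $K$ so large that $X(0)\le K$ and that $X\le CB(u,u)$ whenever $X\ge K$. On the set of times where $X\ge K$, (13) gives $(1/X)'\ge-CB(u,u)$. Thus $1/X\ge1/K-CC_0$ at all times, and $X\le2K$ if $\varepsilon_1$ is small. Now (13) and (11) yield
$$\|u\|_{H^1}+\int_IY\,dt\le C,\qquad \|u\|_\infty+\|U\|_6+\|\sqrt\rho\,\dot u\|_2+\|V-\dot u\|_{H^1}\le CY^{1/2}.\tag{14}$$
For the last term we used $\|b(u,u)\|_{H^1}\le C\|u\|_\infty\|u\|_{H^1}$.

### Step 3: the bound for $Y$

Fix $\phi\in\mathcal H\cap H^2$, independent of time. We differentiate (7) in the form
$$\int\rho V\cdot\phi=\int\rho g\cdot\phi-\int S[\phi].$$
By (9) and (10),
$$\frac d{dt}\int S[\phi]=B(V,\phi)+\int S[\mathcal D\phi]+\int O\big(U^2(|\phi|+|\nabla\phi|)\big).$$
The middle term contains second derivatives of $\phi$. But $\mathcal D\phi\in\mathcal H$, so (7) removes them:
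$$\int S[\mathcal D\phi]=\int\rho(g-V)\cdot\mathcal D\phi.$$
Also $\frac d{dt}\int\rho g\cdot\phi=\int\rho(\dot g\cdot\phi+g\cdot\dot\phi)$, and pointwise
$$|\dot\phi|+|\mathcal D\phi|\le C|u|(|\phi|+|\nabla\phi|),\qquad |\dot g|\le C|u|(|\nabla f|+|V|+|u|^2).$$
Together with (14), these give
$$\begin{aligned}\Big|\frac d{dt}\int\rho V\cdot\phi+B(V,\phi)\Big|&\le C\Big(\|U\|_4^2+\|u\|_\infty\big(\|f\|_{H^1}+\|\rho V\|_2+\|u\|_4^2\big)\Big)\|\phi\|_{H^1}\\&\le CY\|\phi\|_{H^1}.\end{aligned}$$

By density, $(\rho V)_t\in L^2\mathcal H'$ and the bound holds for all $\phi\in\mathcal H$. The functions $\rho^{\pm1/2}\in L^\infty W^{1,q}$ are multipliers on $\mathcal H$, and $\rho_t\in L^\infty L^2$. So $\sqrt\rho\,V\in L^2\mathcal H$ has time derivative in $L^2\mathcal H'$. By the Lions–Magenes lemma it is continuous in $L^2$, and
$$Y'=2\langle(\rho V)_t,V\rangle-\int\rho_t|V|^2.$$
The last integral equals $2\int\rho V\cdot(u\cdot\nabla V)$, which is $O(Y\|V\|_{H^1})$ by (14). Thus $Y'+2B(V,V)\le CY\|V\|_{H^1}$, and so
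$$Y'+B(V,V)\le CY^2.\tag{15}$$

Let $s=\max(0,\inf I-1)$. Then
$$\big((t-s)Y\big)'+(t-s)B(V,V)\le Y+CY\cdot(t-s)Y.$$
By (14), the integral of $Y$ over $[s,\sup I]$ is at most $C$. Since $t-s\ge\sigma$ on $I$, Gronwall's lemma and (14) give
$$\sigma Y\le C,\qquad \int_I\sigma\big(\|V\|_{H^1}^2+\|\dot u\|_{H^1}^2\big)\,dt\le C.\tag{16}$$

### Step 4: the density

Let $\tilde F=F+P_s=\nu\operatorname{div}u-(P-P_s)$. By (12), it is small in a weak norm. By (8), (16) and $\nabla P_s=\rho_sf$, it is bounded in a strong norm:
$$\int_I\|\tilde F\|_2^2\,dt\le CC_0,\qquad \int_I\sigma\|\tilde F\|_{W^{1,6}}^2\,dt\le C.$$
The Gagliardo–Nirenberg inequality $\|h\|_\infty\le C\|h\|_2^{1/4}\|h\|_{W^{1,6}}^{3/4}$ and Hölder's inequality give
$$\int_I\|\tilde F\|_\infty\,dt\le C\Big(\int_I\|\tilde F\|_2^2\Big)^{1/8}\Big(\int_I\sigma\|\tilde F\|_{W^{1,6}}^2\Big)^{3/8}\Big(\int_I\sigma^{-3/4}\Big)^{1/2}\le C_1C_0^{1/8}.$$

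Along a particle path,
$$\nu D_t\log\rho=-\tilde F-(P-P_s).$$
Suppose that $\rho>\hat\rho$ at time $t$ on this path, and let $s$ be the last earlier time at which $\rho=\hat\rho$. On $[s,t]$ we have $P-P_s\ge a(\hat\rho-\rho_s)^\gamma\ge a$. Therefore
$$\nu\log\frac{\rho(t)}{\hat\rho}\le C_1C_0^{1/8}(1+t-s)-a(t-s).$$
If $C_1\varepsilon_1^{1/8}\le\min(a,\nu\log\frac32)$, this gives $\rho\le\frac32\hat\rho$. Proposition 3 is proved. ∎

## 4. Proof of Theorem 1

### 4.1 The density gradient

Consider a solution as in Proposition 3. Constants may now depend also on $q$, $T$ and $\|\rho_0\|_{W^{1,q}}$. They stay bounded for bounded $T$ and do not depend on $\min\rho_0$ or $\|u_0\|_{H^2}$.

With $\theta=\frac32-\frac3q<1$, we have $\|h\|_q\le\sigma^{-\theta/2}\|h\|_2^{1-\theta}\|\sqrt\sigma h\|_6^\theta$. Hence
$$\|h\|_{L^1L^q}\le C\big(\|h\|_{L^2L^2}+\|\sqrt\sigma h\|_{L^2L^6}\big).\tag{17}$$
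By (14) and (16), it follows that $\|\rho\dot u\|_{L^1L^q}\le C$.

Let $\Lambda=\log(e+\|\nabla\rho\|_q)$. From $u=w+\nu^{-1}\mathcal NP$, (5) and (8),
$$\|\nabla u\|_\infty\le C(\|\rho\dot u\|_q+\Lambda),\qquad \|u\|_{W^{2,p}}\le C(1+\|\rho\dot u\|_p+\|\nabla\rho\|_p)\quad(p=2,q).$$
So (6) gives $\Lambda'\le C(\|\rho\dot u\|_q+\Lambda)$, and $\Lambda\le C$.

Consequently $\|u\|_{H^2}+\|u\cdot\nabla u\|_2\le CY^{1/2}$ and $\|u\cdot\nabla u\|_{H^1}\le CY$. Using $u_t=\dot u-u\cdot\nabla u$, $\rho_t=-\operatorname{div}(\rho u)$, (14) and (16), we obtain
$$\begin{aligned}&\sup_{t\le T}\Big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2+\|u\|_{H^1}+\sigma\|u\|_{H^2}^2+\sigma\|\sqrt\rho\,u_t\|_2^2\Big)\\&+\int_0^T\Big(\|u\|_{W^{2,q}}+\|u\|_{H^2}^2+\|\sqrt\rho\,u_t\|_2^2+\|(\rho u)_t\|_2^2+\sigma\|u_t\|_{H^1}^2+\sigma\|\dot u\|_{H^1}^2\Big)dt\le C.\end{aligned}\tag{18}$$

### 4.2 Uniqueness

Let $(\rho,u)$ be a strong solution for which the left side of (18) is finite. Let $(\tilde\rho,\tilde u)$ be any strong solution with the same data. The differences $r=\tilde\rho-\rho$ and $z=\tilde u-u$ satisfy
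$$r_t+\operatorname{div}(ru)=-\operatorname{div}(\tilde\rho z),$$
$$\tilde\rho(z_t+\tilde u\cdot\nabla z)-Lz+\nabla(\tilde P-P)=r(f-\dot u)-\tilde\rho\,z\cdot\nabla u.$$
Put $Z=\int\tilde\rho|z|^2+\int_0^tB(z,z)$. Since $\nabla u\in L^1L^\infty$ and $\|\operatorname{div}(\tilde\rho z)\|_2\le C\|z\|_{H^1}$, the first equation gives
$$\|r(t)\|_2^2\le C\Big(\int_0^t\|z\|_{H^1}\Big)^2\le CtZ.$$
Testing the second equation with $z$ gives, for $t>0$,
$$Z'\le2\|\nabla u\|_\infty Z+C(1+\|\dot u\|_3^2)\|r\|_2^2\le C\big(\|\nabla u\|_\infty+t+t\|\dot u\|_{H^1}^2\big)Z.$$
The coefficient is integrable. Also $Z(0+)=0$, because $\tilde\rho z=\tilde\rho\tilde u-\rho u-ru\to0$ in $L^2$ and $z\in L^\infty L^2$. Hence $z=0$ and $r=0$.

### 4.3 Local existence without vacuum

We include the standard fixed-point argument so that no nonlinear result has to be quoted.

**Lemma 4.** *Let $\rho_0\in W^{1,q}$ with $\min\rho_0>0$, and let $u_0\in H^2$ satisfy (2). Then a regular solution exists for a time bounded below in terms of an upper bound for $\|\rho_0\|_{W^{1,q}}+\|1/\rho_0\|_\infty+\|u_0\|_{H^2}$.*

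*Proof.* Let $R\ge1$ and $T=R^{-4}$. Constants below do not depend on $R$. Put $m_v=1+\|v_t\|_{H^1}+\|v\|_{W^{2,q}}$. Let $\mathcal K$ be the set of tangent fields with $v(0)=u_0$ and $\int_0^Tm_v^2\le R^2$. It is convex and compact in $C([0,T];H^1)$. For large $R$ it contains the solution of $v_t=Lv$, $v(0)=u_0$, with conditions (2).

For $v\in\mathcal K$, Hölder's inequality gives $\int_0^Tm_v^{4/3}\le1$. So the density transported by $v$ satisfies, by (F4),
$$\|v\|_{H^1}+\|\rho\|_{W^{1,q}}+\|1/\rho\|_\infty+\|\rho_t\|_2+\|P_t\|_2\le C.$$
Solve the linear problem
$$\rho u_t-Lu=\rho(f-v\cdot\nabla v)-\nabla P,\qquad u(0)=u_0,$$
with conditions (2), by Galerkin's method in the eigenbasis of $B$. Then $\|u_t(0)\|_2\le C$. Differentiate in time, test with $u_t$, and use $\|\nabla v\|_6\le\|\nabla v\|_2^{1/3}\|\nabla v\|_\infty^{2/3}$:
$$\frac d{dt}\int\rho|u_t|^2+2B(u_t,u_t)\le C\big(\|u_t\|_4^2+m_v^{2/3}\|u_t\|_{H^1}+m_v\|u_t\|_3\big).$$
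By interpolation, the right side is at most $B(u_t,u_t)+Cm_v^{4/3}(1+\int\rho|u_t|^2)$. So $u_t$ is bounded by $C$ in $L^\infty L^2\cap L^2H^1$.

Next, $\|v\cdot\nabla v\|_q\le\|v\|_6\|\nabla v\|_{6q/(6-q)}\le Cm_v^\beta$ with $\beta=\frac43-\frac2q<1$. By (F2), $\int_0^Tm_u^2\le CR^{2\beta}\le R^2$ for large $R$. Thus $v\mapsto u$ maps $\mathcal K$ into itself. It is continuous, by compactness and uniqueness for the two linear problems. Schauder's theorem gives a fixed point.

For the fixed point, (F2) gives $\|u\|_{H^2}\le C(1+\|\nabla u\|_3)\le C(1+\|u\|_{H^2}^{1/2})$. So $u\in L^\infty H^2$. ∎

### 4.4 Global existence

Take $\varepsilon_1$ from Proposition 3 with $M+1$ in place of $M$, and set $\varepsilon=\varepsilon_1/2$. Let
$$\rho_0^\delta=(1-\delta)\rho_0+\delta\langle\rho_0\rangle,$$
and choose $u_0^\delta\in H^2$ satisfying (2), with $u_0^\delta\to u_0$ in $H^1$. The mass, and hence $\rho_s$, is unchanged. For small $\delta>0$, these data satisfy (4) with $M+1$ and have energy at most $\varepsilon_1$.

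Let $T^*$ be the maximal existence time of the regular solution with these data. Since $\max\rho^\delta$ is continuous in time, Proposition 3 gives $\rho^\delta\le\frac32\hat\rho$ on $[0,T^*)$. If $T^*$ were finite, (18) and (F4) would bound $\|\rho^\delta\|_{W^{1,q}}+\|1/\rho^\delta\|_\infty+\|u^\delta\|_{H^2}$ near $T^*$. Lemma 4 would then extend the solution. So $T^*=\infty$.

The bounds (18) are uniform in $\delta$. By the Aubin–Lions lemma, along a subsequence and for all $0<\tau<T$:

- $\rho^\delta\to\rho$ uniformly on $\overline\Omega\times[0,T]$;
- $u^\delta\to u$ in $C([\tau,T];H^1)$ and weakly in $L^2H^2$;
- $\rho^\delta u^\delta\rightharpoonup\rho u$ in $H^1(0,T;L^2)$.

The limit solves (1)–(2), including the initial conditions. It inherits (18) and $0\le\rho\le\frac32\hat\rho$. Since $u\in L^1W^{2,q}$, (F4) gives $\rho\in C([0,T];W^{1,q})$, and the same follows for $P$. By §4.2 this strong solution is unique. Theorem 1 is proved. ∎

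## 5. Proof of Theorem 2

We prove the estimates for the regular approximations, uniformly in $\delta$, and omit the index $\delta$. They pass to the limit by lower semicontinuity.

### (a) Decay and growth

Put $r=\rho-\rho_s$ and $\pi=P-P_s$. Under (3), we have $G\approx r^2\approx\pi r$ and $\|\rho_s\|_{W^{1,6}}\le C$. Equation (7) becomes
$$\int\rho\dot u\cdot\phi+B(u,\phi)=\int(\pi\operatorname{div}\phi+rf\cdot\phi).\tag{19}$$
Take $\phi=\rho_s^{-1}\mathcal Nr$. Then $\|\phi\|_{H^1}\le C\|r\|_2$. Also $\|\phi_t\|_2\le C\|u\|_2$, because $\mathcal N\operatorname{div}$ acts on $\mathcal H$ as the $L^2$-orthogonal projection onto gradients.

Here we use the cancellation from [1]. Since $f=P'(\rho_s)\nabla\rho_s/\rho_s$, the right side of (19) equals
$$\int\rho_s^{-1}\big(\pi r-(\gamma-1)G\,\phi\cdot\nabla\rho_s\big)\ge c\|r\|_2^2-C\|r\|_3^2\|r\|_2\ge c\|r\|_2^2-C\|r\|_2^{7/3}.$$
The last term is absorbed when $C_0$ is small. On the left side, $\int\rho\dot u\cdot\phi=\frac d{dt}\int\rho u\cdot\phi-\int\rho u\cdot\dot\phi$, and $|\int\rho u\cdot\dot\phi|\le CB(u,u)$. Hence
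$$c\|r\|_2^2\le\frac d{dt}\int\rho u\cdot\phi+CB(u,u).$$
For small $\eta>0$, the functional $\mathcal E=E-\eta\int\rho u\cdot\phi$ therefore satisfies $\mathcal E\approx E$ and $\mathcal E'\le-c\mathcal E$. Thus
$$E(t)+\int_t^\infty B(u,u)\,ds\le Ce^{-ct}.\tag{20}$$
Since $r$ is bounded, every $\|r\|_p$ with $p<\infty$ decays exponentially.

Let $y=Y-1$. Taking $\phi=V$ in (19) gives $y\le C(\|u\|_{H^1}+\|r\|_2)\|V\|_{H^1}$. By (15) and (16), $y'\le C$ for $t\ge\frac12$. So for $t\ge1$ and $0<h\le\frac12$, (16) and (20) give
$$y(t)\le\frac1h\int_{t-h}^ty\,ds+Ch\le Ch^{-1}e^{-ct/2}+Ch.$$
Choose $h=\frac12e^{-ct/4}$. Then $y$ decays exponentially, and so does $\|\sqrt\rho\,\dot u\|_2\le y^{1/2}+C\|u\|_\infty E^{1/2}$. Applying (F2) to $u-\nu^{-1}\mathcal N\pi$ in (19) gives $\|u\|_{W^{1,6}}\le C(\|\rho\dot u\|_2+\|r\|_6)$. This proves the decay.

Now consider the limit solution, and suppose that $\rho_0$ has a zero. By (F4), so does $\rho(t)$. Since $r$ has mean zero, for $3<p\le q$ there is $\vartheta\in(0,1)$ with
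$$\underline\rho\le\|r\|_\infty\le C\|r\|_2^{1-\vartheta}\|\nabla r\|_p^\vartheta.$$
The same holds up to $p=6$ whenever the right side is finite. By (20), $ce^{ct}\le\|\nabla\rho\|_p+C$. The additive constant is absorbed, because $\underline\rho\le\operatorname{osc}\rho\le C\|\nabla\rho\|_p$. Hölder's inequality covers $p>6$.

### (b) Classical regularity

Constants may now depend on $T$ and on all the data in (b).

*Approximation.* In §4.4, let $u_0^\delta$ solve $-Lu_0^\delta+\nabla P(\rho_0^\delta)=\sqrt{\rho_0^\delta}\,g_0$ with conditions (2). Then $u_0^\delta\to u_0$ in $H^2$. Moreover, $P(\rho_0^\delta)$ is bounded in $H^2$. This is clear for $\gamma\ge2$. For $\gamma<2$, use $\rho_0^\delta\ge\rho_0/2$, the fact that $\nabla\rho_0=0$ a.e. on $\{\rho_0=0\}$, and
$$\rho_0^{\gamma-2}|\nabla\rho_0|^2\le C\big(|\nabla^2P(\rho_0)|+|\nabla^2\rho_0|\big)\quad\text{on }\{\rho_0>0\}.$$

At $t=0$ we have $\sqrt\rho\,\dot u=\sqrt\rho f-g_0$, so $Y(0)\le C$. By (15), the bounds (16) and (18) now hold with $\sigma$ replaced by $1$. In particular, $\|\sqrt\rho\,u_t\|_2\le CY$ is bounded on $(0,\infty)$.

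*Regularity of the density.* For $p\in\{2,q\}$ we claim, with corresponding bounds, that
$$\dot u\in L^1W^{1,p}\quad\Longrightarrow\quad\rho,P\in C([0,T];W^{2,p}).\tag{21}$$
Indeed, (F2) applied to $w$ gives $F\in L^1W^{2,p}$. Since $P\circ\xi=P(\rho_0)J^{-\gamma}$ and $\nu\operatorname{div}u=F+P$,
$$\nu\,\partial_tJ^\gamma=\gamma(F\circ\xi)J^\gamma+\gamma P(\rho_0).$$
This is a linear ODE in the Banach algebra $W^{2,p}$. As $J$ is bounded above and away from zero, (21) follows from (F4). This argument allows vacuum.

Apply (21) with $p=2$. Then (F2) and the equations for $\rho$ and $P$ bound
$$u\in L^2H^3,\qquad \rho_t,P_t\in L^\infty H^1,\qquad m:=1+\|u_t\|_{H^1}+\|\rho_{tt}\|_2+\|P_{tt}\|_2\in L^2(0,T).$$

*Regularity in time.* The field $z=u_t$ is the unique weak solution, with its initial value, of the linear problem
$$\rho z_t+\rho_tz+\rho Az-Lz=\ell,\tag{22}$$
where $Az=u\cdot\nabla z+z\cdot\nabla u$ and $\ell=\rho_t(f-u\cdot\nabla u)-\nabla P_t$. The bounds above give $\|\ell\|_2\le C$, $\|\ell_t\|_{\mathcal H'}\le Cm$, and
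$$\|A\phi\|_2\le C\|\phi\|_{H^1},\qquad \|A_t\phi\|_{3/2}\le Cm\|\phi\|_{H^1},\qquad \Big|\int\rho_t|\phi|^2\Big|\le C\|\sqrt\rho\,\phi\|_2\|\phi\|_{H^1}.$$

We perform three tests on the Galerkin approximations of (22), projecting the initial value in $L^2(\rho_0\,dx)$. Testing with $z$ bounds $\sqrt\rho z$ in $L^\infty L^2$ and $z$ in $L^2H^1$. So, for a large constant $C_*$,
$$Q:=C_*+B(z,z)+\int\rho_t|z|^2-2\int\ell\cdot z\approx1+\|z\|_{H^1}^2,\qquad \int_0^TQ\le C.$$
Testing with $z_t$ gives
$$Q'+2\int\rho|z_t|^2=\int\rho_{tt}|z|^2-2\langle\ell_t,z\rangle-2\int\rho Az\cdot z_t\le\int\rho|z_t|^2+CmQ.$$
Differentiating (22) and testing with $z_t$ gives
$$\begin{aligned}\frac12\frac d{dt}\int\rho|z_t|^2+B(z_t,z_t)&=-\frac32\int\rho_t|z_t|^2-\int\rho Az_t\cdot z_t+\langle\ell_t-\rho_{tt}z-\rho_tAz-\rho A_tz,\ z_t\rangle\\&\le C\big(\|\sqrt\rho\,z_t\|_2+mQ^{1/2}\big)\|z_t\|_{H^1}.\end{aligned}$$
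Multiply the last two inequalities by $t$ and $t^2$ respectively. Gronwall's lemma yields
$$\sup_{t\le T}\big(tQ+t^2\|\sqrt\rho\,z_t\|_2^2\big)+\int_0^T\big(t\|\sqrt\rho\,z_t\|_2^2+t^2\|z_t\|_{H^1}^2\big)dt\le C.$$
After passing to the Galerkin limit, (F2) gives $\|z\|_{H^2}\le C(\|\sqrt\rho\,z_t\|_2+Q^{1/2})$. Letting $\delta\to0$, we obtain
$$\sqrt t\,u_t\in L^2H^2,\qquad t\,u_t\in L^\infty H^2,\qquad t\,u_{tt}\in L^2H^1.$$

*Conclusion.* Since $u\in L^2H^3$ and $u_t\in L^2H^1$, we have $u\in C([0,T];H^2)$ and $u\cdot\nabla u\in L^2H^2$. By (17), $u_t\in L^1W^{1,q}$. So (21) applies to the limit solution with $p=q$.

On $(\tau,T)$ we have $\dot u\in L^\infty H^1$, so $u\in L^\infty H^3$ by (F2). Then $\dot u\in L^\infty H^2$, and (F2) gives $u\in L^\infty W^{3,q}$. By the Aubin–Lions lemma and Sobolev embedding, all derivatives in (1) are continuous for $t>0$. ∎

## References

1. G. Cai, B. Huang, X. Shi, *On compressible Navier–Stokes equations subject to large potential forces with slip boundary conditions in 3D bounded domains*, arXiv:2102.12572.
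2. G. Cai, J. Li, *Existence and exponential growth of global classical solutions to the compressible Navier–Stokes equations with slip boundary conditions in 3D bounded domains*, Indiana Univ. Math. J. 72 (2023), 2491–2546.
3. D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.
4. X. Huang, J. Li, Z. Xin, *Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier–Stokes equations*, Comm. Pure Appl. Math. 65 (2012), 549–585.
5. J. Li, J. Zhang, J. Zhao, *On the motion of three-dimensional compressible isentropic flows with large external potential forces and vacuum*, arXiv:1111.2114.
6. Y. Liu, G. Wu, X. Zhong, *Global stability for compressible isentropic Navier–Stokes equations in 3D bounded domains with Navier-slip boundary conditions*, arXiv:2504.17136.
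7. L. Xu, X. Zhong, *Global well-posedness for the compressible Navier–Stokes equations in 3D bounded domains under a new smallness condition*, arXiv:2610.23091.
8. X. Fan, S. Jiang, J. Li, B. Lü, *Global dynamics of large smooth solutions to the two-dimensional compressible Navier–Stokes system with Navier-slip boundary conditions*, arXiv:2611.20264.
9. H. Yu, J. Zhao, *Global classical solutions to the 3D isentropic compressible Navier–Stokes equations in a bounded domain*, Nonlinearity 30 (2017).
10. Y. Sun, C. Wang, Z. Zhang, *A Beale–Kato–Majda blow-up criterion for the 3-D compressible Navier–Stokes equations*, J. Math. Pures Appl. 95 (2011), 36–47.
11. A. A. Zlotnik, *Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations*, Differ. Equ. 36 (2000), 701–716.
12. Y. Cho, H. J. Choe, H. Kim, *Unique solvability of the initial boundary value problems for compressible viscous fluids*, J. Math. Pures Appl. 83 (2004), 243–275.
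13. H. Gong, J. Li, X.-G. Liu, X. Zhang, *Local well-posedness of isentropic compressible Navier–Stokes equations with vacuum*, arXiv:1905.07851.
14. W. von Wahl, *Estimating ∇u by div u and curl u*, Math. Methods Appl. Sci. 15 (1992), 123–143.
15. S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II*, Comm. Pure Appl. Math. 12 (1959), 623–727; 17 (1964), 35–92.
16. D. Hoff, *Pointwise bounds for the Green's function for the Neumann–Laplace operator in $\mathbb R^3$*, Kinet. Relat. Models 15 (2022).
17. J. P. Bourguignon, H. Brezis, *Remarks on the Euler equation*, J. Funct. Anal. 15 (1974), 341–363.
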